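\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\para}{\par\medskip\refstepcounter{Theorem}%
  \noindent\textbf{\theTheorem.}\ }

\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Sym}{\mathbb{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title{Why does the normal bundle control the\\ derived self-intersection?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arinkin and C\u ald\u araru
that a derived self-intersection is a fibration exactly when the normal
bundle extends to first order. One implication comes from imposing a
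single relation on a Koszul complex, the other from a variant of the
Serre construction.
\end{abstract}

\section*{Introduction}

\para
Let $i:X\hookrightarrow Y$ be a closed local complete intersection
embedding, with ideal sheaf $I$, normal bundle $N$ and conormal bundle
$E=N^\vee=I/I^2$. Write $X'$ for the subscheme defined by $I^2$.
Arinkin and C\u ald\u araru~\cite{AC} discovered that the shape of the
derived self-intersection $W=X\times^R_YX$ depends on whether $N$
extends to $X'$. We reprove their theorem by answering the following
question directly.
\begin{quote}
\emph{How does one turn an extension of $N$ into a splitting of
$\cO_W$, and a splitting of $\cO_W$ into an extension of $N$?}
\end{quote}

\para\label{par:fibers}
The structure complex $\cO_W$ is a commutative dg $\cO_X$-algebra
representing the derived pullback $i^*i_*\cO_X\in\D(X)$. As
in~\cite{AC}, we say that $W$ \emph{fibers over $X$} if this object is
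isomorphic in $\D(X)$ to the symmetric algebra $\Sym(B)$ of a complex
$B$, the dual of the fibration. Then $\cO_X\oplus B$ is a direct summand
of $i^*i_*\cO_X$, so $B$ has cohomology in negative degrees only.
Accordingly we take $B$ to be a complex of flat sheaves in negative
degrees.

\para\label{par:star}
The criterion for $W$ to fiber over $X$ is the condition
\[ \text{$N$ is the restriction of a vector bundle on $X'$.} \tag{$*$} \]
By duality it makes no difference if we replace $N$ by $E$. When $X$ and
$Y$ are smooth, $(*)$ also has a cohomological form. For a vector bundle
$V$ on $X$, let $\alpha_V\in\Ext^2(V,V\otimes E)$ be the product of the
Atiyah class of $V$ with the class of the conormal sequence
\[ 0\to E\to\Omega^1_Y|_X\to\Omega^1_X\to0. \]
Then $V$ extends to $X'$ if and only if $\alpha_V=0$ (see~\cite{HT}), so
$(*)$ says that $\alpha_N=0$. Our two constructions do not use this
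known fact, but we include a proof in~(\ref{par:cech}).

\begin{Theorem}[Arinkin--C\u ald\u araru]\label{thm:main}
Let $r$ be the codimension of $i$, and assume that $r!$ is invertible on
$X$. The following are equivalent:
\begin{itemize}
\item[(a)] $W$ fibers over $X$;
\item[(b)] condition $(*)$ holds;
\item[(c)] as a commutative dg $\cO_X$-algebra, $\cO_W$ is
quasi-isomorphic to
\[ \Sym(E[1])=\bigoplus_k\wedge^kE[k], \]
that is, $W$ is the linear fibration $N[-1]$.
\end{itemize}
\end{Theorem}

\noindent
The generalized Hochschild--Kostant--Rosenberg (HKR) decomposition
follows from (c) by adjunction.

\begin{Corollary}
Under these conditions
$\Ext^n_Y(\cO_X,\cO_X)\cong\bigoplus_{p+q=n}H^p(X,\wedge^qN)$.
\end{Corollary}

\para
Each direction of the proof rests on one formula. Suppose that $F$ is a
vector bundle on $X'$ extending $E$, and let $s:F\to E\subset\cO_{X'}$
be the restriction map. Then the quotient
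\[ P=\wedge^\bullet F\,\big/\,\bigl(s(f)f:\ f\in F\bigr) \]
of the Koszul complex of $s$ is a dg algebra resolution of $\cO_X$, and
reducing it modulo $I$ gives (c). In the other direction, a splitting of
$i^*i_*\cO_X$ gives by adjunction an extension $M$ of $I$ by
$\wedge^2E$, and
\[ F=M/I^2M \]
is a vector bundle on $X'$ extending $E$.

\para
It is useful to compare this with the proof in~\cite{AC}, the only one
we know in this generality. There (c) is obtained from an infinite
resolution of $\cO_X$ by the tensor powers of $F$. One equips it with
the shuffle product, shows that an exponential map from the resulting
tensor coalgebra to $\Sym(E[1])$ is multiplicative, and compares with
local Koszul resolutions by antisymmetrization. We keep the map $s$ and
the idea of a local comparison. The other steps disappear, because every
dg algebra map we need is a quotient map or is defined on free
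generators.

For the converse, \cite{AC} identifies the class of the gerbe of local
extensions of $E$ with a truncation class, proves that this class is
skew-symmetric, and transports it from the self-intersection in $X'$ to
the one in $Y$. We replace these three steps by the snake lemma. The
resulting argument needs no assumption on the characteristic.

\para
The closest precedent for $P$ is a construction of Kashiwara
(see~\cite[Chapter~5]{KS}), developed by Grivaux~\cite{Gr1} and
summarized in~\cite[\S3]{Gr2}. It starts from a retraction $X'\to X$ and
defines, by explicit formulas, a dg algebra with terms
$\wedge^{k+1}E\oplus\wedge^kE$, the Atiyah--Kashiwara complex. The idea
that such a non-flat resolution computes $i^*i_*\cO_X$ is theirs, as is
the way of checking this against a Koszul
resolution~\cite[Proposition~3.2]{Gr1}. In the presence of a retraction,
Grivaux also treats arbitrary extensions of $N$ by twisting this
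complex.

The existence of a retraction is strictly stronger than $(*)$: a smooth
conic in the complex projective plane satisfies $(*)$ and has no
retraction. What we add is the presentation by generators and relations.
It requires only $(*)$, and it supplies the algebra structure with
nothing to verify.

\para
Our proof of the converse also has classical models. Deformations of a
module over a square-zero thickening are described by extensions
in~\cite[IV.3.1]{Il} and~\cite{HT}. Grivaux~\cite{Gr3} relates
splittings of derived restrictions from $X'$ to a lifting problem for
complexes, when $X$ is smooth of characteristic zero. We apply the
classical method to the sheaf $I$ on $Y$, and pass to $X'$ only at the
end. This resembles Serre's construction~\cite{Se} of rank two bundles
as extensions of codimension two ideals.

\para
There are two sections. The first proves (b)$\Rightarrow$(c) and
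compares the resulting isomorphism with the known ones. The second
proves (a)$\Rightarrow$(b) and then reviews the cohomological forms of
$(*)$. The implication (c)$\Rightarrow$(a) is trivial.

\para\label{par:conv}
\textbf{Conventions.}
We assume only that $Y$ is noetherian and that, near each point of $X$,
the ideal $I$ is generated by a regular sequence $x_1,\dots,x_r$. This
includes the setting of~\cite{AC}, where $Y$ is smooth over a field of
characteristic zero or greater than $r$. Sheaves on $X$ and $X'$ are
viewed as $\cO_Y$-modules. We work in derived categories of all sheaves
of modules, which contain the bounded coherent ones as full
subcategories. The functor $i^*$ is derived, and ordinary restriction is
written $C/IC$. All dg algebras are graded commutative and live in
non-positive degrees, and their odd elements square to zero.

Besides the adjunction between $i^*$ and $i_*$, we use two standard
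facts.
\begin{itemize}
\item[(i)] The classes of $x_1,\dots,x_r$ are a local basis of $E$, and
the Koszul algebra $K=\wedge^\bullet_{\cO_Y}(\xi_1,\dots,\xi_r)$, with
$d\xi_j=x_j$, is a local free resolution of $\cO_X$. Since $K/IK$ has
zero differential, $H^{-k}(i^*i_*\cO_X)$ is locally free of rank
$\binom rk$.
\item[(ii)] Every dg $\cO_Y$-algebra receives a quasi-isomorphism from
one with flat terms. It is built by adjoining variables as in~\cite{Ta},
each variable being extended by zero from an open set. By definition
$\cO_W=Q/IQ$, where $Q$ is any such resolution of $\cO_X$.
\end{itemize}

\section{The direct implication}

This section proves that (b) implies (c) in Theorem~\ref{thm:main}. We
assume throughout that $r!$ is invertible on $X$.

\begin{Theorem}\label{thm:direct}
A vector bundle $F$ on $X'$ with an isomorphism $F/IF\cong E$ determines
an isomorphism $i^*i_*\cO_X\cong\Sym(E[1])$ in $\D(X)$. It is
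represented by a quasi-isomorphism of commutative dg $\cO_X$-algebras.
\end{Theorem}

\para
Let $s$ be the composition $F\to F/IF\cong E\subset\cO_{X'}$. Consider
the exterior algebra $\Lambda=\wedge^\bullet F$ over $\cO_{X'}$, with
$F$ in degree $-1$ and with the Koszul differential determined by
$df=s(f)$. Let $J\subset\Lambda$ be the ideal generated by the elements
$s(f)f$, for all local sections $f$ of $F$. We have
\[ d\bigl(s(f)f\bigr)=s(f)^2=0, \]
so $J$ is a dg ideal and
\[ P=\Lambda/J \]
is a dg algebra. Denote its term of degree $-k$ by $P_k$; thus
$P_0=\cO_{X'}$. Both $J$ and $d\Lambda$ are contained in $I\Lambda$.
Therefore
\[ P/IP=\Lambda/I\Lambda=\Sym(E[1]) \]
as dg algebras, the differential being zero.

\begin{Proposition}\label{prop:res}
The augmentation $P\to\cO_X$ is a quasi-isomorphism.
\end{Proposition}

\begin{proof}
Let $k\ge1$. Since $\wedge^{k-1}F$ is locally free on $X'$,
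multiplication identifies $E\otimes\wedge^{k-1}E$ with
$I\cdot\wedge^{k-1}F$. Under this identification the part of $J$ in
$\wedge^{k-1}F$ is spanned by the tensors $e\otimes(e\wedge\omega)$.
These are precisely the relations which define $\wedge^kE$ as a quotient
of $E\otimes\wedge^{k-1}E$. Writing $e_j=s(f_j)$, we obtain an
isomorphism
\[ IP_{k-1}\cong\wedge^kE,\qquad
   s(f_1)f_2\cdots f_k\mapsto e_1\wedge\dots\wedge e_k. \]
As $dP\subset IP$ and $I^2P=0$, the differential factors as
\[ P_k\twoheadrightarrow P_k/IP_k=\wedge^kE\longrightarrow
   \wedge^kE\cong IP_{k-1}\hookrightarrow P_{k-1}. \]
By the Leibniz rule the middle arrow sends $e_1\wedge\dots\wedge e_k$ to
\[ \sum_{j=1}^k(-1)^{j-1}e_j\wedge e_1\wedge\dots\wedge\widehat{e_j}
   \wedge\dots\wedge e_k=k\cdot e_1\wedge\dots\wedge e_k. \]
This arrow is an isomorphism, because $k$ is invertible for $k\le r$ and
$\wedge^kE=0$ for $k>r$. Hence $d:P_k\to P_{k-1}$ has kernel $IP_k$ and
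image $IP_{k-1}$ for every $k\ge1$. The only cohomology of $P$ is
therefore $P_0/IP_0=\cO_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
For a bounded above complex $C$ of $\cO_Y$-modules, let
$\gamma_C:i^*C\to C/IC$ be the natural map from the derived restriction
to the ordinary one. Proposition~\ref{prop:res} gives a morphism
\[ i^*i_*\cO_X\cong i^*P\xrightarrow{\ \gamma_P\ }P/IP=\Sym(E[1]). \]
We may check locally that it is bijective on cohomology sheaves. So take
$x_j$ and $K$ as in~(\ref{par:conv}), and choose sections $f_j$ of $F$
with $s(f_j)=x_j\bmod I^2$. The assignment $\xi_j\mapsto f_j$ defines a
map of dg $\cO_Y$-algebras $K\to P$, and hence a commutative square
\[
\begin{CD}
i^*K @>>> i^*P\\
@V{\gamma_K}VV @VV{\gamma_P}V\\
K/IK @>>> P/IP.
\end{CD}
\]
The top arrow is an isomorphism because $K\to P$ is a map of resolutions
of $\cO_X$. The left one is an isomorphism because $K$ is free. The
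bottom one is an isomorphism because it is a map of exterior algebras
taking the $\xi_j$ to a basis of $E$. Thus $\gamma_P$ is an isomorphism.

Finally, return to the global situation and let $Q\to P$ be a dg algebra
resolution with flat terms. It also resolves $\cO_X$, so $\cO_W=Q/IQ$.
By its definition $\gamma_P$ is represented by $Q/IQ\to P/IP$, which is
a map of dg $\cO_X$-algebras.
\end{proof}

\begin{Remark}
If $F$ is the pullback of $E$ along a retraction $X'\to X$, then
$P_k=\wedge^{k+1}E\oplus\wedge^kE$, and $P$ is the Atiyah--Kashiwara
complex of~\cite{Gr1}.

For any $F$ our isomorphism is the one found in~\cite{AC}. The
resolution $C$ used there has terms $F^{\otimes k}$, and its
differential applies $s$ to the first factor. We saw that
$d(f_1\cdots f_k)=k\,s(f_1)f_2\cdots f_k$ in $P$, so the formula
\[ f_1\otimes\dots\otimes f_k\mapsto\frac1{k!}f_1\cdots f_k
   \qquad(k\le r) \]
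defines a map of resolutions $C\to P$. The isomorphism of~\cite{AC} is
$\gamma_C$ followed by the reduction of this map modulo $I$. By
naturality it agrees with $\gamma_P$. In the presence of a retraction
this comparison is due to Grivaux~\cite{Gr1}.
\end{Remark}

\section{The converse implication}

We now prove that (a) implies (b) in Theorem~\ref{thm:main}, without
assuming that $r!$ is invertible. The extension of $E$ will come from
the following proposition, applied to $G=I$. We end the section with the
cohomological forms of $(*)$.

\begin{Proposition}\label{prop:ext}
Let $G$ be a coherent sheaf on $Y$ such that $G/IG$ is a vector bundle
on $X$. Suppose that for some $\cO_X$-module $T$ there is a morphism
$v:i^*G\to T[1]$ in $\D(X)$ which is bijective on $H^{-1}$. Then $G/IG$
extends to a vector bundle on $X'$.
\end{Proposition}

\begin{proof}
By the adjunction $\Hom_{\D(X)}(i^*G,T[1])=\Ext^1_Y(G,T)$, the morphism
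$v$ corresponds to an extension of $\cO_Y$-modules
\[ 0\to T\to M\to G\to0. \]
We claim that $M/I^2M$ is a vector bundle on $X'$, and that the map
$M/IM\to G/IG$ is an isomorphism.

Both claims can be checked near a point of $X$. There we lift a basis of
$G/IG$ to $M$. This gives a finite free $\cO_Y$-module $L$ and a map
$\varphi:L\to M$ inducing an isomorphism $L/IL\cong G/IG$. By Nakayama's
lemma we may assume that $L\to G$ is onto. Its kernel $R$ is contained
in $IL$, and we have a map of short exact sequences
\[
\begin{CD}
0 @>>> R @>>> L @>>> G @>>> 0\\
@. @V{\psi}VV @V{\varphi}VV @| @.\\
0 @>>> T @>>> M @>>> G @>>> 0.
\end{CD}
\]
The class of the bottom row is the image under $\psi$ of the class of
the top row. Hence $H^{-1}(v)$ is the composition
\[ \Tor_1^{\cO_Y}(G,\cO_X)\xrightarrow{\ \partial\ }R/IR
   \xrightarrow{\ \bar\psi\ }T, \]
where $\partial$ is the connecting map of the top row. Since $L$ is free
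and $R\subset IL$, the map $\partial$ is bijective, and therefore so is
$\bar\psi$. In other words, $\psi$ is onto with kernel $IR$. By the
snake lemma $\varphi$ is also onto with kernel $IR$. But
$IR\subset I^2L$, so $\varphi$ induces an isomorphism
\[ L/I^2L\cong M/I^2M. \]
Both claims follow.
\end{proof}

\begin{Theorem}\label{thm:converse}
If $W$ fibers over $X$, then $E$ extends to a vector bundle on $X'$.
\end{Theorem}

\begin{proof}
Put $A=i^*i_*\cO_X$. Applying $i^*$ to $0\to I\to\cO_Y\to\cO_X\to0$
gives a triangle $\cO_X\to A\to i^*I[1]$. Its first arrow is split by
the truncation $A\to H^0(A)=\cO_X$. Thus
\[ A\cong\cO_X\oplus i^*I[1], \]
and in particular $H^{-1}(A)=E$.

Suppose that $A\cong\Sym(B)$ with $B$ as in~(\ref{par:fibers}). The
complex $\Sym^k(B)$ lives in degrees $\le-k$, so
$H^{-1}(B)\cong H^{-1}(A)=E$. The top cohomology of $\Sym^2(B)$ is then
\[ H^{-2}(\Sym^2(B))=\wedge^2B^{-1}/(dB^{-2}\wedge B^{-1})
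   \cong\wedge^2E. \]
Projection and truncation give a morphism
\[ u:A\cong\Sym(B)\to\Sym^2(B)\to\wedge^2E[2]. \]
The map $H^{-2}(u)$ is a surjection between vector bundles of the same
rank $\binom r2$, so it is bijective. Restricting $u$ to the summand
$i^*I[1]$ and shifting, we get a morphism $i^*I\to\wedge^2E[1]$ which is
bijective on $H^{-1}$. Now apply Proposition~\ref{prop:ext} with $G=I$.
\end{proof}

\noindent
This completes the proof of Theorem~\ref{thm:main}. The two remaining
paragraphs only translate $(*)$ into the cohomological terms used
in~\cite{AC}.

\para
For a vector bundle $V$ on a possibly singular $X$, the \emph{HKR class}
of~\cite{AC} is the obstruction to splitting $\tau^{\ge-1}i^*i_*V$. It
vanishes exactly when there is a morphism $v$ as in
Proposition~\ref{prop:ext} for $G=i_*V$, and in that case $V$ extends to
$X'$. Conversely, a vector bundle $M$ on $X'$ extending $V$ is an
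extension of $V$ by $T=IM$, and so defines a morphism $v$. In the
notation of the proof of the proposition we have $R=IL$, and
$\bar\psi:IL/I^2L\to IM$ is bijective, hence so is $H^{-1}(v)$. Thus
$(*)$ is equivalent to the vanishing of the HKR class of $N$.

\para\label{par:cech}
Finally let $X$ and $Y$ be smooth over a field. We recall the standard
computation showing that the class $\alpha_V$ of~(\ref{par:star}) is the
obstruction to extending $V$. Trivialize $V$ on an affine open cover
$\{U_a\}$, with transition matrices $g_{ab}$. Lift these to matrices
$h_{ab}$ over $\cO_{X'}$; this is possible because $\cO_{X'}\to\cO_X$
has a section over each smooth affine $U_a$. The matrices
\[ z_{abc}=h_{ab}h_{bc}-h_{ac} \]
have entries in $E$. Read as maps from the $c$-th trivialization to the
$a$-th, they form a \v Cech $2$-cocycle with values in
$\mathcal{H}om(V,V\otimes E)$. Changing the lifts changes $z$ by an
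arbitrary coboundary, and a trivialization over $U_a$ lifts to any
extension of $V$. So $V$ extends if and only if $z$ is a coboundary. As
the $U_a$ are affine, this means that $[z]=0$ in
$\Ext^2(V,V\otimes E)$.

Up to sign, the Atiyah class of $V$ is represented by the matrices of
one-forms $dg_{ab}$, and $\alpha_V$ is its image under the connecting
map of the conormal sequence. The matrices $dh_{ab}$, with entries in
$\Omega^1_Y|_X$, lift the $dg_{ab}$. Their coboundary is
\[ g_{ab}\,dh_{bc}-dh_{ac}+dh_{ab}\,g_{bc}=dz_{abc}, \]
which is the image of $z_{abc}$ under $E\to\Omega^1_Y|_X$. Therefore
$\alpha_V=\pm[z]$.

\end{document}
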